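\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newenvironment{restate}[2]{\par\medskip\noindent\textbf{Theorem \ref{#1} (#2).}\itshape}{\par\medskip}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\reach}{\operatorname{reach}}

\title{Sparse Hypergraphs and Almost-Linear Pebble Game Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Streinu and Theran proved that the $(k,\ell)$-sparse hypergraphs are exactly those built by the $(k,\ell)$-pebble game. For all fixed $k$ and $\ell$ we show that $O(n\log n)$ moves suffice, whatever the sizes of the edges. We obtain deterministic almost-linear time algorithms for recognizing sparse hypergraphs, finding their components, and extracting a largest sparse sub-hypergraph of minimum weight. For the last two problems the best general bound was quadratic even for graphs. Up to logarithmic factors, our algorithms cost as much as bipartite matching, and we give a reduction in the opposite direction. The method also recognizes sparse graphs in the non-matroidal range $2k\le\ell<3k$ in almost-linear time.
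\end{abstract}

\section{Introduction}

This paper is about the cost of playing the pebble game on a hypergraph. A hypergraph is {\bf $(k,\ell)$-sparse} if every nonempty set of edges covering $n'$ vertices has at most $kn'-\ell$ members. A sparse hypergraph with $n$ vertices and $kn-\ell$ edges is {\bf tight}. The $(k,k)$-tight graphs are the unions of $k$ edge-disjoint spanning trees, and the $(2,3)$-tight graphs are the generically minimally rigid graphs in the plane \cite{Laman}.

The main theorem of Streinu and Theran \cite{ST} characterizes sparse hypergraphs as the outputs of a pebble game, and leads to algorithms for four problems. In the {\bf decision} problem we test whether the input is sparse, or tight. In the {\bf extraction} problem we look for a largest sparse set of edges, and in the {\bf optimization} problem for one of minimum weight among these. In the {\bf components} problem we list the maximal tight parts of a sparse input.

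The construction in \cite{ST} may take quadratically many moves, and the time bounds derived from it are quadratic or worse. We reduce the number of moves to $O(n\log n)$ and solve all four problems deterministically in almost-linear time. The main idea is to run many pebble searches together and interrupt the long ones. An interrupted search borrows a pebble from an edge it has visited, and that edge has to be examined later. Long searches overlap, so few edges need to lend, and the number of edges awaiting examination halves at every stage.

Section \ref{sec.game} sets up the game and Section \ref{sec.properties} contains the structural facts we need. Section \ref{sec.batch} explains how searches are interrupted. Section \ref{sec.short} proves the main theorem, and Section \ref{sec.algorithms} treats components, extraction and optimization. Section \ref{sec.further} gives the reduction from matching and two further applications.

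\subsection{Preliminaries}

\paragraph{Hypergraphs.}
A hypergraph $G=(V,E)$ has $n$ vertices and $m$ edges. Edges are nonempty subsets of $V$ and may be repeated. We assume that no vertex is isolated, and often identify a hypergraph with its edge set. The {\bf size} of $G$ is $p=\sum_{e\in E}|e|$, and $s^*$ is the largest size of an edge. In an {\bf $s$-graph} every edge has size $s$. For $F\subseteq E$, the union of the edges in $F$ is $V(F)$.

\paragraph{Sparse hypergraphs.}
Fix integers $k\ge1$ and $\ell\ge0$. The {\bf surplus} of $F\subseteq E$ is
\[
\sigma(F)=k|V(F)|-|F|.
\]
This function is submodular. A nonempty $F$ is {\bf violating} if $\sigma(F)<\ell$. Thus a hypergraph is sparse if it has no violating set; otherwise it is {\bf dependent}. A {\bf block} of a sparse hypergraph is a nonempty set of edges with surplus $\ell$, and the maximal blocks are its {\bf components}. An edge with $k|e|\le\ell$ is violating by itself and can be rejected at once. So, except in Theorem \ref{thm.extended}, we assume $k|e|>\ell$ for all edges. This is the range of parameters in \cite{ST}.

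\paragraph{Greedy bases.}
The sparse subsets of $E$ are the independent sets of a matroid \cite{Whiteley,ST}. Order $E$ by increasing weight, breaking ties arbitrarily. The {\bf greedy basis} $\gr_\ell(E)$ is obtained by going through $E$ in order and keeping each edge that preserves $(k,\ell)$-sparsity. It solves the extraction and optimization problems. As in any matroid, an edge is left out exactly when it is the last element of a circuit. Hence, for $E'\subseteq E$,
\begin{equation}\label{eq.greedy}
\gr_\ell(E)\cap E'\subseteq\gr_\ell(E'),\qquad\text{with equality if }\gr_\ell(E)\subseteq E'.
\end{equation}

\paragraph{Running times.}
All algorithms are deterministic and run on a word RAM. Weights are only compared. Constants hidden in $O(\cdot)$ depend only on $k$ and $\ell$, and do so polynomially. Let $\mu(x)\ge x$ bound the time needed to find a maximum matching in a bipartite graph with at most $x$ edges. Van den Brand et al.\ \cite{flow} compute a maximum flow in a network with $x$ arcs and polynomially bounded integer capacities in deterministic time $x^{1+o(1)}$. So we may take
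\[
\mu(x)=x^{1+o(1)}.
\]
Everything else in our algorithms is elementary. With the Hopcroft--Karp algorithm \cite{HK} in place of \cite{flow}, $\mu(kp)$ can be replaced by $O(p\sqrt n)$ throughout.

\subsection{Related work}

\paragraph{Pebble games.}
The game originates with Jacobs and Hendrickson \cite{JH}, as a reformulation of a rigidity test based on bipartite matching \cite{Hendrickson}. Lee and Streinu \cite{LS} extended it to graphs with $0\le\ell<2k$. For $s$-graphs with $s$ fixed, \cite{ST} solves the decision problem in time $O(n^2)$. The other three problems take time $O(nm)$, or time $O(n^s+m)$ and space $O(n^s)$, once the edges are sorted \cite{ST,LST}. Streinu and Theran ask whether $O(n^2+m)$ is possible. For graphs, De\'ak and Madarasi \cite{DM1} prove this bound for the optimization problem, using quadratic space, and point to a gap in its earlier analysis.

\paragraph{Subquadratic algorithms for graphs.}
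Gabow and Westermann \cite{GW} gave subquadratic algorithms for $\ell\le k$ and for recognizing $(2,3)$-tight graphs. Arkhipov and Kolmogorov \cite{AK} solve the unweighted extraction problem for $\ell=k$ in almost-linear time. The outer loop of our Algorithm \ref{alg.optimize}, which alternates between orienting edges and discarding spanned ones, is modelled on theirs. De\'ak and Madarasi \cite{DM2} solve the decision problem for graphs with $\ell<2k$ in time $n^{1+o(1)}$. They first orient the graph and then test rooted connectivity, and we use the same two stages. For simple graphs with $2k\le\ell<3k$ they obtain $n^{1+o(1)}$ when $\ell=2k$ and $k\le3$, and $O(n^2)$ or $O(n^2\log n)$ otherwise.

\paragraph{Local search.}
Ending an unfinished search at a visited vertex, and reversing the path to it, is the idea behind the local cut algorithms of Chechik et al.\ \cite{CHILP} and Forster et al.\ \cite{FNSYY}. The former branch over possible endpoints and the latter choose one at random. We choose the endpoints of many searches jointly and then recurse on them. The choice uses a greedy hitting set, which is a standard substitute for sampling \cite{ACIM}.

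\subsection{Our results}

\paragraph{Pebble game constructions.}
Our main theorem is a quantitative form of the main theorem of \cite{ST}.

\begin{theorem}[{\bf Main Theorem: Short Pebble Game Constructions}]\label{thm.main}
A hypergraph is sparse if and only if it has a pebble game construction with $O(n\log n)$ moves. Such a construction, or a violating set, can be found in time $\mu(kp)+O(p\log n)$.
\end{theorem}

\paragraph{Pebble game algorithms.}
An {\em assignment}, defined in Section \ref{sec.game}, is the orientation that the pebble game maintains. For a sparse hypergraph it is found by one matching computation.

\begin{theorem}[{\bf Components}]\label{thm.components}
The components of a sparse hypergraph, given with an assignment, can be found in time $O(p\log n)$.
\end{theorem}

\begin{theorem}[{\bf Extraction and Optimization}]\label{thm.optimize}
The greedy basis of a weighted hypergraph, with an assignment and its components, can be found in time
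$O(\mu(kp)\log n\log m+p\log^4n)$, and hence in time $p^{1+o(1)}$.
\end{theorem}

The case $(k,\ell)=(2,3)$ and Laman's theorem give the following.

\begin{corollary}
In time $m^{1+o(1)}$ one can test whether a graph is generically rigid in the plane, find its rigid components and, if it is rigid, find a minimally rigid spanning subgraph of minimum weight.
\end{corollary}

We also answer the question of \cite{ST} in its exact form, with an algorithm that does not see the edges in advance.

\begin{theorem}[{\bf Online Pebble Game with Components}]\label{thm.online}
If the edges arrive one at a time, the greedy basis for the order of arrival and its components can be maintained in total time $O(p+s^*n^2)$ and space $O(s^*n)$.
\end{theorem}

\paragraph{Matching is necessary.}
Together with Theorem \ref{thm.optimize}, the next result shows that computing a greedy basis with an assignment is equivalent to maximum bipartite matching, up to logarithmic factors.

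\begin{theorem}[{\bf Reduction from Matching}]\label{thm.hard}
From a bipartite graph $\Gamma$ without isolated vertices one can build, in linear time, an edge-ordered hypergraph $G$ that is tight if and only if $\Gamma$ has a perfect matching. Any assignment of the greedy basis of $G$ yields a maximum matching of $\Gamma$ in linear time. If $k\ge2$ and $\ell<2k$, then $G$ can be taken to be a $2$-graph.
\end{theorem}

\paragraph{Further applications.}
The first application covers all the cases in which the bounds of \cite{DM2} are quadratic or worse.

\begin{theorem}[{\bf The Non-matroidal Range}]\label{thm.extended}
Let $2k\le\ell<3k$. In time $n^{1+o(1)}$ one can decide whether every set $X$ of at least three vertices of a simple graph spans at most $k|X|-\ell$ edges.
\end{theorem}

\begin{corollary}\label{cor.connectivity}
For fixed $\ell$, one can decide deterministically in time $O(m\log n)$ whether a directed graph with $n>\ell$ vertices and $m\ge n$ arcs is $\ell$-vertex-connected.
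\end{corollary}

A randomized near-linear algorithm for this last problem is given in \cite{FNSYY}. The best deterministic bound we know of for general fixed $\ell$ is $O(nm)$ \cite{HRG}.

\section{The pebble game}\label{sec.game}

We give each vertex $k$ {\bf slots}, each with room for one pebble. Let $N(e)$ and $N(F)$ be the sets of slots on the vertices of $e$ and of $V(F)$, so that $\sigma(F)=|N(F)|-|F|$. In these terms the game of \cite{ST} is as follows.

\medskip
{\bf Initialization:} There are no edges, and every slot contains a pebble.

{\bf Add edge:} If $N(e)$ contains at least $\ell+1$ pebbles, add the edge $e$ and remove one of them. The edge now {\bf holds} the slot of that pebble.

{\bf Pebble shift:} An edge $f$ exchanges the slot it holds with a pebble in $N(f)$.
\medskip

The vertex whose slot an edge holds is its {\em tail} in \cite{ST}. An {\bf assignment} of a hypergraph $H$ is an injective map $\tau$ from edges to slots with $\tau(e)\in N(e)$. By Hall's theorem, $H$ has an assignment exactly when it is $(k,0)$-sparse. One matching computation yields an assignment or a set of negative surplus. A slot that no edge holds is {\bf free}. The {\bf boundary} of $F\subseteq H$ is
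\[
\partial F=N(F)\setminus\tau(F),\qquad\text{so that}\qquad|\partial F|=\sigma(F).
\]

\paragraph{Searches.}
A set $F$ of edges is {\bf closed} if every slot in $N(F)$ is held by an edge of $F$. A {\bf search} from an edge is a breadth-first search in which visiting $f$ is followed by scanning $N(f)$ and queueing the edges that hold these slots. It {\bf succeeds} when it scans a free slot. If it runs out of edges it {\bf fails}, and then the visited set is closed.

A search may also be given a list of starting edges. It then moves to the next one only after exhausting everything reachable from the earlier ones, and no edge is visited twice.

\paragraph{Probes.}
A {\bf probe} with {\bf root} $e\in H$ works on a private copy of $(H,\tau)$. The root holds $\tau(e)$ and $j$ further slots of $N(e)$, and every other edge $f$ of the copy holds one slot of $N(f)$. The number $j$ is the {\bf score}, initially $0$. After a search from $e$, either of the following steps raises the score by one.

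\medskip
{\bf Collect:} Let $e=f_0,\dots,f_r$ be a path in the search tree such that $N(f_r)$ has a free slot. Then $f_r$ takes this slot, and each $f_{i-1}$ takes the slot previously held by $f_i$.

{\bf Borrow:} Let $g\ne e$ be a visited edge. Delete $g$ from the copy, and collect its slot along the path to its parent in the search tree.

\begin{lemma}\label{lem.invariant}
Suppose a probe with root $e$ has score $j$. If $F\subseteq H$ contains $e$ and no deleted edge, then $\sigma(F)\ge j$, with equality if and only if $F$ is closed in the copy.
\end{lemma}
\begin{proof}
The edges of $F$ hold $|F|+j$ slots, all in $N(F)$.
\end{proof}

\begin{lemma}\label{lem.trails}
A probe with root $e$ and score $j$ determines $j$ {\bf trails}
\[
e=f_0,\ x_1,\ f_1,\ x_2,\ \dots,\ f_{r-1},\ x_r
\]
such that $x_i\in N(f_{i-1})$ for $1\le i\le r$ and $x_i=\tau(f_i)$ for $1\le i<r$. The last slot $x_r$ lies outside $\tau(H)$, or equals $\tau(g)$ for a deleted edge $g$. The slots on the trails are all distinct and differ from $\tau(e)$. The edges on the trails are not deleted, and each was visited by a search of the probe.
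\end{lemma}
\begin{proof}
For each undeleted $f\ne e$, let $\pi$ send $\tau(f)$ to the slot that $f$ now holds. This partial map is injective, and its image contains no slot held by $e$. Start at each of the $j$ further slots of $e$ and apply $\pi$ until it is undefined. This gives $j$ disjoint sequences without repetition, which avoid $\tau(e)$ and hence end as stated. For $1\le i<r$ the edge $f_i$ has moved from $x_i$ to $x_{i+1}$, so it was visited.
\end{proof}

\section{Properties of sparse hypergraphs}\label{sec.properties}

Parts (a) and (b) of the first lemma are standard; see \cite{ST}.

\begin{lemma}\label{lem.blocks}
Let $H$ be sparse, with assignment $\tau$.
\begin{enumerate}
\item[(a)] A block that shares an edge with a component is contained in it. In particular, components are edge-disjoint.
\item[(b)] For a new edge $e$, the hypergraph $H+e$ is dependent if and only if $e\subseteq V(C)$ for some component $C$.
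\item[(c)] If $C$ is a component, $F\subseteq H$ and $\partial F\subseteq\partial C$, then $F\subseteq C$. In particular, a component is determined by its boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If blocks $F$ and $C$ share an edge, then $\sigma(F\cup C)\le2\ell-\sigma(F\cap C)\le\ell$, so $F\cup C$ is a block.

(b) A violating set has the form $F+e$ with $F\ne\emptyset$, since $k|e|>\ell$. We have $\sigma(F+e)=\sigma(F)+k|e\setminus V(F)|-1$. This is less than $\ell$ exactly when $F$ is a block and $e\subseteq V(F)$.

(c) Here $\partial(F\cup C)\subseteq\partial C$, so $F\cup C$ is a block.
\end{proof}

The next observation replaces the table of size $n^{s^*}$ used in \cite{ST}.

\begin{lemma}\label{lem.span}
Let $H$ be sparse, with assignment $\tau$. Suppose we store the holder of each slot, the component of each edge, and the boundary of each component. Then we can test whether $H+e$ is sparse in time $O(|e|)$.
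\end{lemma}
\begin{proof}
We have $e\subseteq V(C)$ exactly when $N(e)\subseteq\tau(C)\cup\partial C$, and for a given $C$ this is checked in time $O(|e|)$. Choose any $\ell+1$ slots of $N(e)$. As $|\partial C|=\ell$, a component that passes the check holds one of them. So only $\ell+1$ components need to be checked.
\end{proof}

The greedy bases for different values of $\ell$ need not contain one another. Nevertheless, computing one after the other never selects a wrong edge. This is what allows us to handle weights.

\begin{lemma}\label{lem.greedy}
If $A=\gr_0(E)$, then $\gr_\ell(A)=A\cap\gr_\ell(E)$.
\end{lemma}
\begin{proof}
One inclusion is \eqref{eq.greedy}. For the other, let $e\in A\setminus\gr_\ell(E)$. By Lemma \ref{lem.blocks}(b), there is a block $F$ of $\gr_\ell(E)$ whose edges all precede $e$ and which has $e\subseteq V(F)$. It is enough to show $F\subseteq A$, since then $e$ is the last element of a circuit in $A$.

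Among the sets of edges of $A$ preceding $e$, consider those with surplus $0$, and let $Y$ be their union. Since $A$ is $(k,0)$-sparse, submodularity gives $\sigma(Y)=0$. By Lemma \ref{lem.blocks}(b) for the parameters $(k,0)$, every edge outside $A$ that precedes $e$ lies inside $V(Y)$.

Let $F_1$ consist of the edges of $F$ inside $V(Y)$, and let $F_2=F\setminus F_1$. Then $F_2\subseteq A\setminus Y$. If $F_1\ne\emptyset$, sparsity of $F$ gives
\[
|F_2|\ge(k|V(F)|-\ell)-(k|V(F)\cap V(Y)|-\ell)=k|V(F)\setminus V(Y)|.
\]
Then $Y\cup F_2\cup\{e\}$ is a subset of $A$ with more than $k|V(Y)\cup V(F)|$ edges, all inside $V(Y)\cup V(F)$. This is impossible, so $F=F_2\subseteq A$.
\end{proof}

\section{Interrupted searches}\label{sec.batch}

Let $H$ have $m$ edges, size $p$ and an assignment $\tau$. A {\bf task} is a procedure that runs one or more probes on $(H,\tau)$. Any of its searches may be {\bf interrupted}. This means that the search is ended early and is told one of the edges it has visited, called its {\bf stop}. The task has no control over which edge this is.

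\begin{lemma}\label{lem.batch}
Let $a$ and $q$ be positive integer constants. Any $t$ tasks, where $1\le t\le2km$ and each task makes at most $q$ searches, can be run with interruptions so that:
\begin{enumerate}
\item[(a)] at most $t/a$ distinct edges are stops;
\item[(b)] each search visits $O(m/t)$ edges, and the edges it scans have total size $O(p/t)$;
\item[(c)] the searches, the collect and borrow steps, and the choice of stops take total time $O(p)$.
\end{enumerate}
The same holds if each search may {\bf hide} a bounded number of edges of bounded size, which then cannot be its stop.
\end{lemma}
\begin{proof}
Give an edge $f$ the cost $|f|+p/m$, so that the total cost is $2p$. Put
\[
d=2aq,\qquad c=2d^2p/t.
\]
There are $q$ rounds. In each round, every unfinished task runs its next search. As soon as the edges visited by a search cost more than $c$ in total, we interrupt it, before it scans the last of them. So it visits at most $cm/p+1$ edges and scans edges of total size at most $c$. This proves (b).

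At the end of the round we choose the stops. Call an interrupted search {\em waiting} until it has a stop. Go through the edges once. If the current edge was visited by at least $d$ waiting searches, make it the stop of all of them. This selects at most $t/d$ edges.

Suppose $u$ searches are still waiting. Each visited edges of total cost more than $c$, and each edge was visited by fewer than $d$ of them. Hence $uc\le2pd$, that is, $u\le t/d$. Give each of them any edge it visited. The round has now produced at most $2t/d=t/(aq)$ stops, which proves (a).

For (c), store each private copy as the list of its $O(m/t)$ differences from $(H,\tau)$. Write these into shared arrays when the task takes a turn, and undo them afterwards. A search and the step after it then take time $O(p/t)$. Choosing the stops takes time linear in $m$ and in the total length of the lists of visited edges, which is $O(m)$.

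Hidden edges are searched as usual, but are left out of the cost and of the list of visited edges when stops are chosen. This adds $O(1)$ to the work of each search.
\end{proof}

\section{Short pebble game constructions}\label{sec.short}

We first solve the decision problem for a hypergraph that comes with an assignment.

\begin{algorithm}[The interrupted pebble game]\label{alg.decide}\ \\
{\bf Input:} A hypergraph $H$ with an assignment $\tau$.\\
{\bf Output:} `sparse', or a violating set.\\
{\bf Method:} Let $T_0=H$. For $i=0,1,\dots$, while $T_i\ne\emptyset$, use Lemma \ref{lem.batch} with $a=2$ to run one task for each $e\in T_i$, and let $T_{i+1}$ be the set of all stops.

The task for $e$ starts a probe with root $e$. While the score is less than $\ell$, it searches from $e$ and acts as follows.
\begin{itemize}
\item If the search succeeds, collect.
\item If it is interrupted with stop $g\ne e$, borrow from $g$.
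\item If it is interrupted with stop $e$, quit the task.
\item If it fails, output the visited set and end the algorithm.
\end{itemize}
On reaching an empty $T_i$, output `sparse'.
\end{algorithm}

\begin{lemma}\label{lem.decide}
Algorithm \ref{alg.decide} is correct and runs in time $O(p\log n)$.
\end{lemma}
\begin{proof}
Each task makes at most $\ell$ searches. We have $|T_{i+1}|\le|T_i|/2$ and $m\le kn$, so there are $O(\log n)$ stages, each taking time $O(p)$.

A failed search visits a closed set containing the root. By Lemma \ref{lem.invariant} its surplus is the current score, so it is violating.

Suppose that no search fails, and that $F$ is a violating set. Certainly $F$ meets $T_0$. Let $e\in F\cap T_i$. If the task for $e$ quits, then $e\in T_{i+1}$. Otherwise its score reaches $\ell>\sigma(F)$. By Lemma \ref{lem.invariant}, $F$ then contains a deleted edge, and this edge is in $T_{i+1}$. So $F$ meets every $T_i$. Since the last of these sets is empty, there is no such $F$.
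\end{proof}

The same run tells us in which order to add the edges in the game: an edge goes before those from which it last borrowed.

\begin{restate}{thm.main}{Main Theorem: Short Pebble Game Constructions}
A hypergraph is sparse if and only if it has a pebble game construction with $O(n\log n)$ moves. Such a construction, or a violating set, can be found in time $\mu(kp)+O(p\log n)$.
\end{restate}
\begin{proof}
Constructible hypergraphs are sparse, as shown in \cite{ST}: just before the last edge of a set $F$ is added, $N(F)$ has at least $\ell+1$ pebbles and $|F|-1$ held slots.

Given $H$, compute an assignment $\tau$ and run Algorithm \ref{alg.decide}. If $H$ is dependent, one of these steps gives a violating set. Suppose $H$ is sparse. Define the {\em level} of $e$ as the largest $i$ with $e\in T_i$. Since $e\notin T_{i+1}$, its task at stage $i$ reached score $\ell$. By Lemmas \ref{lem.trails} and \ref{lem.batch}(b), that task gives $\ell$ trails of total length $O(m/|T_i|)$. Each ends outside $\tau(H)$ or at the slot of an edge of greater level.

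Add the edges in order of nondecreasing level. Between additions, every edge $f$ already added will hold $\tau(f)$. When the turn of $e$ comes, there are therefore pebbles in $\tau(e)$ and in the last slot of each of its trails. On each trail, let $x_h$ be the first slot with a pebble. The edges $f_1,\dots,f_{h-1}$ are then present. Shift $f_{h-1}$ to $x_h$, then $f_{h-2}$ to $x_{h-1}$, and so on, until the pebble is in $x_1\in N(e)$.

The trails share no slot and avoid $\tau(e)$, so $N(e)$ now has at least $\ell+1$ pebbles. Add $e$ in the slot $\tau(e)$, and undo the shifts in reverse order.

The edges of level $i$ use $|T_i|\cdot O(m/|T_i|)=O(m)$ moves together. There are $O(\log n)$ levels and $m\le kn$.
\end{proof}

The freedom to choose the order is essential. Take $k=\ell=1$ and build a path by adding edges at its two ends alternately. The part already built has a single pebble, which must cross it between consecutive additions. This order requires $\Omega(n^2)$ moves.

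\section{Pebble games for components and extraction}\label{sec.algorithms}

\subsection{Finding the boundary of a component}

In this subsection $H$ is sparse, $\tau$ is an assignment, and $\ell\ge1$. A component may be much too large for a task to explore. Its boundary, however, has only $\ell$ slots, and we can look for these on the trails.

\begin{algorithm}[Boundary detection]\label{alg.boundary}\ \\
{\bf Input:} An edge $e\in H$.\\
{\bf Output:} A set of $\ell$ slots, or `none'.\\
{\bf Method:}
\begin{enumerate}
\item Run the task for $e$ from Algorithm \ref{alg.decide}. No search fails, since $H$ is sparse. If the task quits, output `none'. The remaining steps search the resulting copy without changing it.
\item Search from $e$. Unless the search fails, output `none'.
\item For each trail $f_0,x_1,\dots,f_{r-1},x_r$, make a new search with starting list $f_0,\dots,f_{r-1}$. If it succeeds or is interrupted while working from the start $f_i$ with $i\ge1$, choose $x_i$. Otherwise choose $x_r$. Output the $\ell$ chosen slots.
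\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem.boundary}
Algorithm \ref{alg.boundary} makes at most $2\ell+1$ searches. If $e$ is in no component, it outputs `none'. If $e$ is in a component $C$ that contains no stop of this run, it outputs $\partial C$.
\end{lemma}
\begin{proof}
The count is immediate. If the search in step 2 fails, its visited set is a block containing $e$, by Lemma \ref{lem.invariant}. This proves the second claim.

Now let $C$ be as stated. The task in step 1 does not quit and deletes no edge of $C$. So $C$ is closed in the copy, by Lemma \ref{lem.invariant}. As long as a search has used only starting edges in $C$, it stays in $C$ and finds no free slot. Nor is it interrupted during that time, because its stop would be in $C$. In particular we reach step 3.

Consider one trail. If all its edges are in $C$, we choose $x_r$. This slot is in $N(C)$, and it is outside $\tau(C)$ by Lemma \ref{lem.trails}. Otherwise let $f_i$ be the first edge of the trail outside $C$, so $i\ge1$. The search gets as far as the start $f_i$. If it exhausted this start, the visited set would be closed and would contain $e$ and $f_i$. It would thus be a block, contrary to Lemma \ref{lem.blocks}(a). So we choose $x_i=\tau(f_i)\in N(f_{i-1})$.

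In both cases the chosen slot is in $\partial C$. The $\ell$ chosen slots are distinct, and $|\partial C|=\ell$.
\end{proof}

\subsection{Detecting components}

Next we recover many components from their boundaries at once. Write $C_Z$ for the component with boundary $Z$.

\begin{lemma}\label{lem.fill}
Let $\ell\ge1$, let $\mathcal Z$ be a set of boundaries of components, and let $W$ be their union. Suppose each $w\in W$ comes with a guess $\gamma(w)$, either a set of $\ell$ slots or `none', such that
\[
\gamma(w)=Z\quad\text{whenever }Z\in\mathcal Z\text{ and }w\in\tau(C_Z).
\]
Then all the components $C_Z$ with $Z\in\mathcal Z$ can be found in time $O(p)$.
\end{lemma}
\begin{proof}
Form a directed graph on the edges of $H$, with an arc $f\to g$ when $\tau(g)\in N(f)\setminus W$. It has at most $kp$ arcs. Let $\reach f$ be the set of edges reachable from $f$, including $f$, and put $S(f)=N(\reach f)\cap W$. Order $W$, and let $S'(f)$ consist of the first $\ell+1$ elements of $S(f)$, or all of them if there are fewer.

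We compute the lists $S'(f)$ as follows. For each $w\in W$ in order, search backwards from the edges $g$ with $w\in N(g)$, appending $w$ to the list of each edge entered. Never enter an edge whose list already has $\ell+1$ elements. Nothing is lost by this: every edge that reaches such an edge also reaches $\ell+1$ earlier elements of $W$, so its own list is full by induction. Each edge is entered at most $\ell+1$ times, so this takes time $O(p)$.

Call $Z\in\mathcal Z$ a {\em candidate} for $f$ if $Z=S'(f)$, or if $Z=\gamma(w)$ for some $w\in S'(f)$. Each edge has at most $\ell+2$ candidates, and radix sorting identifies all of them in time $O(p)$.

We claim that $Z$ is a candidate for every $f\in C_Z$. Since $Z\subseteq W$, no arc leaves $C_Z$. Hence $S(f)\subseteq N(C_Z)=Z\cup\tau(C_Z)$. A slot of $N(\reach f)$ outside $W$ is thus held by an edge, and that edge belongs to $\reach f$. So $\partial(\reach f)\subseteq S(f)$, and sparsity gives $|S(f)|\ge\ell$. It follows that either $S'(f)=Z$, or $S'(f)$ contains a slot $w\in\tau(C_Z)$, for which $\gamma(w)=Z$. This proves the claim.

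For each $Z$, let $F_Z$ be the set of edges with candidate $Z$. While some $f\in F_Z$ has a slot in $N(f)$ outside $Z\cup\tau(F_Z)$, remove $f$ from $F_Z$. No edge of $C_Z$ is ever removed. At the end $\partial F_Z\subseteq Z$, so $F_Z=C_Z$ by Lemma \ref{lem.blocks}(c). With a queue and incidence lists built for $F_Z$, the removals take time linear in the initial size of $F_Z$. These sizes sum to at most $(\ell+2)p$.
\end{proof}

\begin{restate}{thm.components}{Components}
The components of a sparse hypergraph, given with an assignment, can be found in time $O(p\log n)$.
\end{restate}
\begin{proof}
If $\ell=0$, the blocks are the nonempty closed sets. The only possible component is the set of edges from which no free slot can be reached, and one backward search finds it. So let $\ell\ge1$.

Put $T_0=H$. While $T_i\ne\emptyset$, use Lemma \ref{lem.batch} with $a=2$ to run the following task for each $e\in T_i$. Apply Algorithm \ref{alg.boundary} to $e$. If it outputs a set $Z$, apply it afresh to $\tau^{-1}(w)$ for each $w\in Z\cap\tau(H)$. This is at most $(\ell+1)(2\ell+1)$ searches. Record the outputs, and let $T_{i+1}$ be the set of stops.

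Now go through the stages in reverse. On reaching stage $i$, assume that we have found exactly the components that meet some $T_j$ with $j>i$. The other components contain no stop of stage $i$. So, by Lemma \ref{lem.boundary}, every run of stage $i$ rooted in one of them output its boundary.

Let $\mathcal Z$ consist of the outputs of stage $i$, other than `none', for the edges $e\in T_i$ outside the components already found. By Lemma \ref{lem.boundary}, these are exactly the boundaries of the remaining components that meet $T_i$. For a held slot $w$ in one of these boundaries, let $\gamma(w)$ be the output of any run of stage $i$ rooted at $\tau^{-1}(w)$. There was at least one such run. For a free slot let $\gamma(w)$ be `none'. These guesses satisfy the hypothesis of Lemma \ref{lem.fill}, which finds the components in question.

After stage $0$ all components are known. There are $O(\log n)$ stages, and each takes time $O(p)$ in each direction.
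\end{proof}

\subsection{Extraction and optimization}

We start with inputs that are already $(k,0)$-sparse.

\begin{lemma}\label{lem.oriented}
If an edge-ordered hypergraph $A$ is given with an assignment, then $\gr_\ell(A)$ can be found in time $O(p\log^3n)$.
\end{lemma}
\begin{proof}
Run Algorithm \ref{alg.decide} on $A$, changing only the response to a failed search. The visited set $F$ is violating. Find the shortest dependent initial segment of $F$ by binary search, testing each segment by a separate run of the unchanged Algorithm \ref{alg.decide}. {\em Mark} the last edge $g$ of this segment. If $g$ is the root, quit the task. Otherwise borrow from $g$ and continue. As before, $T_{i+1}$ consists of the stops of the interrupted searches of stage $i$.

Let $D$ be the set of all marked edges. Each is the last element of a circuit, so $\gr_\ell(A)\subseteq A\setminus D$. Suppose a violating set $F'\subseteq A\setminus D$ contains $e\in T_i$. If the task for $e$ quits, then $e$ is a stop, since it is unmarked. Otherwise the score reaches $\ell$, and $F'$ contains a deleted edge by Lemma \ref{lem.invariant}. That edge is unmarked, so it is a stop. Thus $F'$ meets every $T_i$, which is impossible. Hence $A\setminus D$ is sparse, and it equals the basis $\gr_\ell(A)$.

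At stage $i$ there are at most $\ell|T_i|$ failed searches. By Lemma \ref{lem.batch}(b), each gives a set $F$ of size $O(p/|T_i|)$. After renumbering the vertices of $F$, the binary search takes time $O((p/|T_i|)\log^2n)$. So each of the $O(\log n)$ stages takes time $O(p\log^2n)$.
\end{proof}

Finding $\gr_0(E)$ is a vertex-weighted matching problem. The following divide-and-conquer method goes back to Spencer and Mayr \cite{SM}. We include the argument to express its cost in terms of $\mu$.

\begin{lemma}\label{lem.matching}
The basis $\gr_0(E)$ and an assignment of it can be found in time $O(\mu(kp)\log m)$.
\end{lemma}
\begin{proof}
An instance is a bipartite graph with classes $L$ and $R$, where $L$ is ordered. We seek the elements of $L$ that are rejected when a matchable subset is built greedily. The instance comes with an interval $I$ of positions known to contain all of them. Initially $L=E$, $R$ is the set of slots, and $I$ has length $m$. If $I$ has length one, a maximum matching tells us whether there is a rejection.

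Otherwise halve $I$ into $I_1<I_2$. Let $L'$ be the part of $L$ preceding $I_2$, and find a maximum matching $M$ from $L'$ to $R$. Let $L_1\subseteq L'$ be the set reached by alternating paths from the unmatched elements of $L'$, and let $R_1$ be its set of neighbors. Then $M$ matches all of $R_1$ into $L_1$, and all of $L'\setminus L_1$ into $R\setminus R_1$.

So a subset of $L'$ is matchable exactly when its part in $L_1$ is, and the accepted elements of $L_1$ use up $R_1$. The rejected elements are therefore those of the instance $(L_1,R_1)$, with interval $I_1$, together with those of $(L\setminus L_1,R\setminus R_1)$, with interval $I_2$.

The instances at one depth of this recursion are disjoint, so one matching computation serves them all. The depth is $O(\log m)$. A last matching gives the assignment.
\end{proof}

\begin{algorithm}[The greedy basis]\label{alg.optimize}\ \\
{\bf Input:} An edge-ordered hypergraph $G=(V,E)$.\\
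{\bf Output:} $\gr_\ell(E)$, with an assignment and its components.\\
{\bf Method:} Let $E_1=E$. For $i=1,2,\dots$:
\begin{enumerate}
\item Find $A_i=\gr_0(E_i)$ and an assignment, by Lemma \ref{lem.matching}.
\item Find $B_i=\gr_\ell(A_i)$ by Lemma \ref{lem.oriented}, and its components by Theorem \ref{thm.components}.
\item Using Lemma \ref{lem.span}, remove from $E_i$ every $e\notin B_i$ for which $B_i+e$ is dependent. Call the result $E_{i+1}$. If $E_{i+1}=B_i$, output $B_i$ and stop.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem.rounds}
Algorithm \ref{alg.optimize} outputs $\gr_\ell(E)$ after $O(\log n)$ iterations.
\end{lemma}
\begin{proof}
Let $B=\gr_\ell(E)$. If $B\subseteq E_i$, then \eqref{eq.greedy} and Lemma \ref{lem.greedy} give $B_i=A_i\cap B$, so step 3 removes no edge of $B$. By induction, $B_i\subseteq B\subseteq E_{i+1}$ for all $i$. It follows that the algorithm stops exactly when $B_i=B$. Also $B_i\subseteq A_i\cap E_{i+1}\subseteq A_{i+1}$ by \eqref{eq.greedy}, so $B_i\subseteq B_{i+1}$.

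Put $d_i=|B|-|B_i|$. Each edge of $A_{i+1}\setminus B_{i+1}$ lies inside $V(C)$ for a component $C$ of $B_{i+1}$. Since the edge survived iteration $i$, this component is not contained in $B_i$. Components are edge-disjoint, so at most $d_i-d_{i+1}$ of them occur in this way. Each accounts for at most $k|V(C)|-|C|=\ell$ edges, because $A_{i+1}$ is $(k,0)$-sparse. Finally $|A_{i+1}|\ge|B|$, because $B$ is a $(k,0)$-sparse subset of $E_{i+1}$. Therefore
\[
d_{i+1}\le|A_{i+1}\setminus B_{i+1}|\le\ell(d_i-d_{i+1}),
\qquad\text{so}\qquad d_{i+1}\le\frac{\ell}{\ell+1}\,d_i.
\]
As $d_1\le kn$, the lemma follows.
\end{proof}

\begin{restate}{thm.optimize}{Extraction and Optimization}
The greedy basis of a weighted hypergraph, with an assignment and its components, can be found in time $O(\mu(kp)\log n\log m+p\log^4n)$, and hence in time $p^{1+o(1)}$.
\end{restate}
\begin{proof}
Sort the edges and run Algorithm \ref{alg.optimize}. Each iteration takes time $O(\mu(kp)\log m+p\log^3n)$, and Lemma \ref{lem.rounds} bounds their number.
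\end{proof}

\subsection{The online pebble game with components}

Here we follow the algorithm of \cite{ST}, with Lemma \ref{lem.span} as the data structure.

\begin{restate}{thm.online}{Online Pebble Game with Components}
If the edges arrive one at a time, the greedy basis for the order of arrival and its components can be maintained in total time $O(p+s^*n^2)$ and space $O(s^*n)$.
\end{restate}
\begin{proof}
Keep the accepted edges $H$, an assignment, and the data of Lemma \ref{lem.span}. These take space $O(s^*n)$, and testing the arriving edges takes total time $O(p)$.

When $e$ is accepted, run an uninterrupted probe on $H+e$ with root $e$. At first $e$ holds no slot, which we count as score $-1$; Lemma \ref{lem.invariant} still holds. Since $H+e$ is sparse, $\ell+1$ searches succeed and bring the score to $\ell$. The blocks containing $e$ are now the closed sets containing $e$.

A backward search from the free slots finds the largest closed set. If it does not contain $e$, the components are unchanged. If it does, it is the new component. By Lemma \ref{lem.blocks}(a) it absorbs the old components that it meets, and the others are unchanged. Let $e$ release all but one of its slots, adopt the resulting assignment, and recompute all boundaries. This takes time $O(s^*n)$ for each of at most $kn$ accepted edges.
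\end{proof}

\section{Matchings and further applications}\label{sec.further}

\subsection{Matching is necessary}

\begin{restate}{thm.hard}{Reduction from Matching}
From a bipartite graph $\Gamma$ without isolated vertices one can build, in linear time, an edge-ordered hypergraph $G$ that is tight if and only if $\Gamma$ has a perfect matching. Any assignment of the greedy basis of $G$ yields a maximum matching of $\Gamma$ in linear time. If $k\ge2$ and $\ell<2k$, then $G$ can be taken to be a $2$-graph.
\end{restate}
\begin{proof}
Let $\Gamma$ have classes $L$ and $R$. We use one observation twice. If $F$ is a block of a sparse hypergraph, then $\ell$ uninterrupted searches bring a probe rooted in $F$ to score $\ell$, and after this the edges of $F$ hold all of $N(F)$.

\medskip\noindent{\em Hypergraphs.}
Let $U$ be a set of $\lfloor\ell/k\rfloor+1$ new vertices. On $U\cup R$, take first $k|U|-\ell$ copies of $U$, and $k-1$ copies of $U+y$ for each $y\in R$. Then, for each $x\in L$, take the edge $e_x$ consisting of $U$ and the neighbors of $x$.

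Every edge contains $U$. For the initial edges together with $\{e_x:x\in L'\}$, the sparsity counts on the sets $U\cup Y$, $Y\subseteq R$, are exactly Hall's condition for $L'$. So the greedy basis selects a largest matchable $L'$, and $G$ is tight exactly when $\Gamma$ has a perfect matching. Apply the observation to the copies of $U$. Only one slot at each $y\in R$ remains for the edges $e_x$, so their slots match $L'$ into $R$.

\medskip\noindent{\em Graphs.}
We first make a standard reduction to maximum degree $3$. Replace each vertex $v$ of degree $d_v$ by a path on $2d_v-1$ vertices, and attach its edges to distinct vertices in odd positions. Put $\delta=\sum_v(d_v-1)$. The number of vertices grows by $2\delta$, and every old matching extends by $\delta$ path edges. Conversely, a new matching with $j$ old edges at the path of $v$ has at most $d_v-\max(j,1)$ edges of that path. Dropping the path edges, and all but one old edge at each $v$, therefore loses at most $\delta$ edges. So we may assume that $\Gamma$ is simple with degrees at most $3$. Let $D$ be its edge set and $\nu$ its matching number.

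Next we need a large loopless tight graph $G_0$. The complete graph $K_{2k-1}$ is $(k,2k-1)$-tight, because
\[
kj-(2k-1)-\binom j2=\tfrac12(j-2)(2k-1-j).
\]
Joining a new vertex to $k$ distinct old ones preserves this property. After doing so as often as needed, add any $2k-1-\ell$ non-loop edges to obtain a $(k,\ell)$-tight graph $G_0$.

Put $b(x)=1$ for $x\in L$ and $b(y)=d_y-1$ for $y\in R$, so that $0\le b\le2\le k$. Join each vertex $v$ of $\Gamma$ to $G_0$ by $k-b(v)$ edges, using no vertex of $G_0$ twice in the whole construction. Let $E_0$ consist of these edges and those of $G_0$. The graph $G$ has the edges $E_0$, followed by $D$.

Suppose $D'\subseteq D$ can be oriented with at most $b(v)$ tails at each $v$. We claim that $E_0\cup D'$ is sparse. Let $X$ be a set of at least two vertices, and $X_0$ its part in $G_0$. If $|X_0|\ge2$, then $X$ spans at most $(k|X_0|-\ell)+k|X\setminus X_0|$ edges. If $|X_0|\le1$, then $X$ induces a subgraph of $\Gamma$ with at most one extra vertex, of degree at most one. Any $j\ge2$ vertices of $\Gamma$ span at most $\min(\lfloor j^2/4\rfloor,3j/2)\le2j-3$ edges. So $X$ spans at most $2|X|-3\le k|X|-\ell$ edges, proving the claim.

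Orient a maximum matching out of $L$, and let each $y\in R$ be the tail of $b(y)$ other edges. By the claim, the greedy basis has the form $E_0\cup D^*$ with $|D^*|\ge b(R)+\nu$, where $b(R)=\sum_{y\in R}b(y)$.

Given an assignment of this basis, apply the observation to $G_0$. Afterwards at most $b(v)$ edges of $D^*$ hold slots at $v$. At least $|D^*|-b(R)$ vertices $y\in R$ have all their edges in $D^*$. Each of them has an edge holding a slot in $L$, and these edges, one for each such $y$, form a matching. Hence $|D^*|=b(R)+\nu$, and the matching is maximum.

Finally $|D|=b(R)+|R|$, so $G$ is sparse exactly when $\nu=|R|$. It has $k|V(G)|-\ell+|R|-|L|$ edges, so it is tight exactly when $\nu=|R|=|L|$.
\end{proof}

\subsection{The non-matroidal range}

When $\ell\ge2k$, a single edge of a graph has surplus less than $\ell$ and must be exempted from the count. We therefore root the probes at pairs of edges.

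\begin{restate}{thm.extended}{The Non-matroidal Range}
Let $2k\le\ell<3k$. In time $n^{1+o(1)}$ one can decide whether every set $X$ of at least three vertices of a simple graph spans at most $k|X|-\ell$ edges.
\end{restate}
\begin{proof}
Call $F\subseteq E$ {\em bad} if $|F|\ge2$ and $\sigma(F)<\ell$. Two edges cover at least three vertices, and $3k-\ell\ge1$. So the condition says that there is no bad set. If $\ell=3k-1$, it holds exactly when the graph is a matching. Assume $\ell\le3k-2$. Reject if $m>kn$ or if there is no assignment, and otherwise fix an assignment $\tau$.

A {\em link} from $e$ to $f$ is an ordered pair of distinct edges with $\tau(f)\in N(e)$. Fewer than $2k$ links start at each edge. In a bad set $F$, at most one edge has no link to another edge of $F$. Indeed, if $g$ and $g'$ were two such edges, then every slot of $N(\{g,g'\})$ except $\tau(g)$ and $\tau(g')$ would be in $\partial F$. This would give $\sigma(F)\ge3k-2\ge\ell$.

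Let $T_0$ be the set of all links. Every bad set contains both edges of one of them. For each link $(e,f)\in T_i$, run a task consisting of two probes, each on a fresh copy. In both, $e$ and $f$ act as a single root $e\cup f$, which holds $\tau(e)$ and $\tau(f)$ at score $0$. Lemma \ref{lem.invariant} holds for the sets containing both edges. Each probe collects or borrows until its score is $\ell$. Both probes hide the root, and the second also hides the stops of the first.

Use Lemma \ref{lem.batch} with $a=4k$, and let $T_{i+1}$ consist of all links starting at stops. Then $|T_{i+1}|\le|T_i|/2$, so the stages take total time $O(n\log n)$.

A failed search exhibits a bad set. Suppose no search fails, and let a bad set $F$ contain a link of $T_i$. By Lemma \ref{lem.invariant}, $F$ contains a stop of each of the two probes for that link. These stops are distinct, so one of them has a link to another edge of $F$. Thus $F$ contains a link of $T_{i+1}$. Since the last $T_i$ is empty, there is no bad set.
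\end{proof}

\subsection{Vertex connectivity of directed graphs}

\begin{proof}[Proof of Corollary \ref{cor.connectivity}]
We reduce to a rooted problem in the manner of Even \cite{Even}. We seek a partition $(X,Z,Y)$ of the vertices with $X,Y\ne\emptyset$, $|Z|<\ell$ and no arc from $X$ to $Y$. Fix a set $S$ of $\ell$ vertices. Partitions in which $S$ meets both $X$ and $Y$ are detected by at most $\ell$ flow augmentations for each ordered pair in $S$. By reversing the arcs, it remains to treat the case $S\cap X=\emptyset$.

For $v\notin S$, let $e_v$ consist of $v$ and its out-neighbors. Take $k=1$. The surplus of $\{e_v:v\in X\}$ is the number of out-neighbors of $X$ outside $X$. If this is less than $\ell$, some vertex of $S$ is not among them, and we obtain a partition. So a partition with $S\cap X=\emptyset$ exists exactly when the hypergraph $\{e_v:v\notin S\}$ is not $(1,\ell)$-sparse. It has the assignment $\tau(e_v)=v$, so Lemma \ref{lem.decide} applies without any matching computation.
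\end{proof}

\section{Conclusions and open questions}

For fixed $k$ and $\ell$, the decision, extraction, optimization and components problems can be solved in deterministic almost-linear time on all hypergraphs. Bipartite matching is the only obstacle to a bound of $p\log^{O(1)}p$. We have not treated the lower-dimensional representation problem of \cite{ST}, and we leave the following questions open.

\paragraph{Algorithms.}
Our almost-linear algorithms need the whole input in advance. Can the quadratic term in Theorem \ref{thm.online} be made almost linear? By the example at the end of Section \ref{sec.short}, such an algorithm could not carry out its pebble shifts one by one.

\paragraph{Graph theory.}
A construction of a tight hypergraph needs at least $kn-\ell$ moves, so Theorem \ref{thm.main} is within a factor $O(\log n)$ of the best possible. We do not know whether $O(n)$ moves always suffice.

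\end{document}
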